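\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Classical Compactified Jacobians of Nodal Curves:\\ The Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the nodal curves for which every smoothable compactified Jacobian is classical, meaning that it comes from a numerical polarization. This happens exactly when the dual graph has none of nine explicit graphs as a minor, and we list the possible blocks of such a graph. The answer is the same for fine and for arbitrary smoothable compactified Jacobians. Finally, we show that five of the nine graphs are the excluded minors for the property that every fine tiling of the cographic zonotope is regular.
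\end{abstract}

\section{Introduction}

The classical way to compactify the Jacobian of a reducible nodal curve begins with a choice of weights. Following \citet{OS}, one assigns a real number $\psi(v)$ to each irreducible component $v$, with integer total $\chi$. One then keeps the rank one torsion-free sheaves $I$ of Euler characteristic $\chi$ that satisfy
\begin{equation}\label{eq:classical}
\chi(I_Y)\ \geq\ \sum_{v\subseteq Y}\psi(v)
\end{equation}
for each connected subcurve $Y$ with connected complement. Here $I_Y$ is the restriction of $I$ to $Y$, modulo torsion. Only the ceiling of the right side matters, and the construction still works if we replace these ceilings by any integers $s(Y)$ that are consistent on partitions of the curve into two or three pieces. Such a collection is a \emph{V-stability condition}. These conditions produce exactly the smoothable compactified Jacobians, those that arise as limits of Jacobians of smooth curves \citep{PT2,Viv,FPV2}. Some of them come from no choice of weights. This leaves a basic question open. For which curves does \eqref{eq:classical} already give every smoothable compactified Jacobian?

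We answer this question for all connected nodal curves. Theorem \ref{theo:main} shows that every V-stability condition comes from weights if and only if the dual graph has none of nine graphs as a minor. Each of the nine has between six and nine vertices. The theorem also describes the remaining graphs directly. Each of their blocks is outerplanar, is one of three small graphs, or is essentially a cycle with one extra vertex whose neighbors lie among four consecutive vertices of the cycle.

The question is one of additive representation, and the obstacle to a representation is always a \emph{balanced sequence}, a list of sets that covers every vertex equally often. As an example, take the graph $K_{2,4}$ with parts $\{a,a'\}$ and $\{b,b',c,c'\}$, and let $\chi=0$. The four sets
$$\{a,b,c\},\qquad \{a,b',c'\},\qquad \{a',b,c'\},\qquad \{a',b',c\}$$
cover each vertex twice, so they cannot all have negative weight. However, we can choose weights for which these four sets and their complements have weight zero, while no other nonempty proper subset has integer weight. No partition into three pieces involves two of these eight sets. A V-stability condition is therefore free to treat all four sets as slightly negative, and no weights can reproduce it.

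Our proof has two steps. First, we turn this example into a general construction and apply it to each of the nine graphs. Second, we show that nothing else goes wrong. Known structure theorems reduce this step to two graphs on five vertices and to wheels with some spokes missing. On such a wheel, finding weights amounts to solving a system of difference inequalities with one parameter, the total weight of the rim. We show that the system can fail only if there are two disjoint circuits that each wind around the rim at least twice, and the remaining wheels have no room for two such circuits.

Why is this classification useful? First, it identifies exactly the curves on which the hyperplane arrangement of Oda and Seshadri accounts for all smoothable compactified Jacobians. On these curves, every theorem about classical compactified Jacobians, including projectivity, applies to all smoothable ones. Second, it shows that non-classical compactified Jacobians are the rule. For instance, only five simple $3$-connected graphs avoid them. Finally, the same proof identifies the cographic zonotopes whose fine tilings are all regular.

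\subsection*{Related Work}

Classical compactified Jacobians were constructed by \citet{OS}, \citet{Cap}, \citet{Sim}, and \citet{Est}. \citet{PT1} found the first non-classical examples, for the universal family of pointed curves of genus one. \citet{Viv} introduced V-stability in the fine case and adapted their example to a single curve of genus three with six components, noting that six is the least possible number. Our six-vertex obstructions are of the same kind. \citet{FPV2,FPV1} extend the theory beyond the fine case and work out several families, including curves of compact type and cycles. These are the closest results to ours. They show that non-classical examples exist on some curves, without determining on which. A parallel line of work treats universal families \citep{Fava,FPV3,Viv2}, whereas we fix one curve.

On the combinatorial side, \citet{ER} classify the planar zonotopes whose rhombic tilings are all regular. Corollary \ref{cor:zono} extends the hexagonal case of their result to cographic zonotopes of every dimension. \citet{Cre} relates stability conditions to subdivisions of Lawrence polytopes, and we claim no novelty for the link between stability and subdivisions.

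Our techniques come from measurement theory and graph theory. Balanced sequences as certificates against additivity go back to \citet{KPS} and \citet{Scott}. Lemma \ref{lem:balanced} is the analogue of Theorem 5 of \citet{RS} on additively separable payoffs, and it has the same proof through Motzkin's theorem. The obstruction by two circuits resembles the one that separates unit from proper circular-arc graphs in \citet{Tucker}. For the structure of graphs, we rely on \citet{Dirac} and \citet{EMOT}.

\section{Stability Conditions on Graphs}

Let $\Gamma$ be a finite connected graph with vertex set $V$. Loops and repeated edges do not affect the definitions below, so we discard them. A nonempty proper subset $Y\subset V$ is \textbf{biconnected} if $Y$ and $Y^c$ both induce connected subgraphs. A \textbf{triple} is a partition of $V$ into three biconnected sets. For $\psi:V\to\R$ we write $\psi(Y)=\sum_{v\in Y}\psi(v)$. The following definition is from \citet{FPV2}.

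\begin{definition}\label{def:V}
A \textbf{V-stability condition} of characteristic $\chi\in\Z$ is an integer-valued function $s$ on the biconnected sets with two properties.
\begin{enumerate}
\item For each $Y$, we have $s(Y)+s(Y^c)-\chi\in\{0,1\}$. We call $Y$ \textbf{degenerate} if this number is $0$.
\item No triple has exactly two degenerate members. For a triple $\{Y_1,Y_2,Y_3\}$, the number $s(Y_1)+s(Y_2)+s(Y_3)-\chi$ is $1$ or $2$ if no member is degenerate, is $1$ if exactly one is, and is $0$ if all are.
\end{enumerate}
We call $s$ \textbf{general} if no set is degenerate. We call $s$ \textbf{classical} if some $\psi:V\to\R$ with $\psi(V)=\chi$ satisfies $s(Y)=\lceil\psi(Y)\rceil$ for all biconnected $Y$.
\end{definition}

For $t:V\to\Z$, replacing $s(Y)$ by $s(Y)+t(Y)$ and $\chi$ by $\chi+t(V)$ preserves all of these notions. We therefore take $\chi=0$, except in Appendix \ref{ap:K5}.

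We need two constructions on graphs. A \textbf{partial wheel} consists of a cycle of length $n\geq3$, the \emph{rim}, and one more vertex, the \emph{hub}, joined by \emph{spokes} to $k\geq2$ rim vertices. The ends of the spokes cut the rim into $k$ \emph{segments}. We write $P(m_1,\dots,m_k)$ for the partial wheel whose segments have $m_1,\dots,m_k$ edges in cyclic order. Thus the wheel $W_k$ is $P(1,\dots,1)$. A partial wheel is \textbf{short} if at most three rim edges lie outside its longest segment.

A \emph{thread} is a path with at least one interior vertex, all of whose interior vertices have degree two. A \textbf{thickening} of a $2$-connected graph is the result of zero or more steps, each of which adds an edge between the ends of a thread of the current graph. Adding noncrossing chords to a thread is a thickening, since we can add them from longest to shortest. In particular, every $2$-connected outerplanar graph is a thickening of a cycle.

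Write $K_5^-$ for $K_5$ with one edge removed. Our nine graphs are the following.
\begin{center}
\begin{tabular}{llcc}
 & & vertices & edges\\ \hline
$H_1$ & $K_{2,4}$ & 6 & 8\\
$H_2$ & $K_{3,3}$ with one edge removed & 6 & 8\\
$H_3$ & the triangular prism & 6 & 9\\
$H_4$ & $K_4$ with the three edges at one vertex subdivided once & 7 & 9\\
$H_5$ & two vertices joined by three paths of length three & 8 & 9\\
$H_6$ & $P(2,2,2)$ & 7 & 9\\
$H_7$ & $P(2,1,2,1)$ & 7 & 10\\
$H_8$ & $P(3,3,1)$ & 8 & 10\\
$H_9$ & $P(4,4)$ & 9 & 10
\end{tabular}
\end{center}
Note that $H_2$ is also $K_4$ with two disjoint edges subdivided once.

\begin{Theorem}\label{theo:main}
For a connected graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item Every V-stability condition on $\Gamma$ is classical.
\item Every general V-stability condition on $\Gamma$ is classical.
\item None of $H_1,\dots,H_9$ is a minor of $\Gamma$.
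\item Each block of $\Gamma$ is outerplanar, is one of $K_5$, $K_5^-$, $W_5$, or is a thickening of a short partial wheel.
\end{enumerate}
Moreover, none of the nine graphs is a minor of another.
\end{Theorem}

A general V-stability condition with values in $\{0,1\}$ is a \textbf{sign pattern}. It labels each biconnected set as positive ($1$) or negative ($0$), so that complements have opposite signs and no triple has constant sign. For sign patterns, only five obstructions remain.

\begin{Theorem}\label{theo:sign}
For a connected graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item Every sign pattern on $\Gamma$ is classical.
\item None of $H_1,\dots,H_5$ is a minor of $\Gamma$.
\item Each block of $\Gamma$ is outerplanar, is $K_5$ or $K_5^-$, or is a thickening of a partial wheel.
\end{enumerate}
\end{Theorem}

Both proofs are completed in Section \ref{sec:proofs}. To return to geometry, let $X$ be a connected projective nodal curve over an algebraically closed field. A \emph{compactified Jacobian} of $X$ is an open substack of the stack of rank one torsion-free sheaves of fixed degree that has a proper good moduli space. It is \emph{smoothable} if, in every one-parameter smoothing of $X$, its union with the Jacobian of the generic fiber has a good moduli space that is proper over the base. \citet{FPV2} prove that the inequalities $\chi(I_Y)\geq s(Y)$ define a bijection from V-stability conditions on the dual graph to smoothable compactified Jacobians. General conditions correspond to fine compactified Jacobians, and classical conditions correspond to those defined by \eqref{eq:classical}. Theorem \ref{theo:main} thus gives the following.

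\begin{Cor}\label{cor:jac}
Every smoothable compactified Jacobian of $X$ is classical if and only if the dual graph of $X$ has none of $H_1,\dots,H_9$ as a minor. If it has such a minor, then $X$ has a smoothable fine compactified Jacobian that is not classical.
\end{Cor}

\section{Balanced Sequences}

This section gives a test for classicality and three reductions.

\begin{definition}
A nonempty sequence $Y_1,\dots,Y_m$ of biconnected sets, with repetitions allowed, is \textbf{balanced} if every vertex lies in the same number of terms. It \textbf{refutes} $s$ if either $\sum_i s(Y_i)<0$, or $\sum_i s(Y_i)=0$ and some term is nondegenerate. It is \textbf{minimal} if the indicator vectors of its distinct terms, taken modulo constant vectors, satisfy only one linear relation up to scale.
\end{definition}

We use Motzkin's transposition theorem \citep[see][]{Schrijver}. For rational matrices $A,B,C$, it says that the system $Ax>0$, $Bx\geq0$, $Cx=0$, read coordinatewise, has no real solution if and only if $pA+qB+rC=0$ for some integer vectors with $p\geq 0$, $p\neq0$, and $q\geq0$.

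\begin{lemma}\label{lem:balanced}
A classical V-stability condition is refuted by no balanced sequence. A non-classical one is refuted by a minimal balanced sequence.
\end{lemma}

\begin{proof}
Suppose $\psi(V)=0$. Considering $Y$ together with $Y^c$, we see that $s=\lceil\psi\rceil$ holds exactly when $\psi(Y)\leq s(Y)$ for all $Y$, with strict inequality for nondegenerate $Y$. A balanced sequence has $\sum_i\psi(Y_i)=0$, which gives the first claim.

If $s$ is not classical, there is no solution $(\psi,\tau)$ to $\tau>0$, $\psi(V)=0$, and $\tau s(Y)-\psi(Y)\geq0$, with strict inequality for nondegenerate $Y$. Motzkin's theorem gives nonnegative integers $p_0$ and $p_Y$ such that $\sum_Y p_Y\mathbf 1_Y$ is constant and $p_0+\sum_Y p_Ys(Y)=0$. Moreover, either $p_0>0$ or $p_Y>0$ for some nondegenerate $Y$. Listing each $Y$ exactly $p_Y$ times refutes $s$.

The nonnegative vectors $(p_Y)$ with $\sum_Y p_Y\mathbf 1_Y$ constant form a pointed rational cone, whose extreme rays give minimal balanced sequences. Write our vector as a positive combination of these. If none of them refuted $s$, neither would the combination.
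\end{proof}

\begin{Prop}\label{prop:general}
If $\Gamma$ has a non-classical V-stability condition, then it has a non-classical general one.
\end{Prop}

\begin{proof}
Let $Y_1,\dots,Y_m$ be a minimal balanced sequence that refutes $s$. We first find $\psi$ with $\psi(V)=0$ and $\psi(Y_i)>s(Y_i)$ for each degenerate term. If some term is nondegenerate, the distinct degenerate terms are linearly independent modulo constants, so $\psi$ can take any values on them. Otherwise $\sum_i s(Y_i)<0$. The only constraint on the values is then $\sum_i\psi(Y_i)=0$, so we can take $\psi(Y_i)=s(Y_i)-\frac1m\sum_j s(Y_j)$. After a small perturbation, we may also assume that $\psi(Y)\notin\Z$ for every biconnected $Y$.

Set $s'(Y)=s(Y)+1$ if $Y$ is degenerate and $\psi(Y)<s(Y)$, and set $s'(Y)=s(Y)$ otherwise. The function $\psi-s$ is nowhere zero. It sums to zero over a degenerate pair $\{Y,Y^c\}$ and over a triple of degenerate sets. Hence we raise exactly one value in such a pair, and one or two values in such a triple. A triple with one degenerate member has its sum raised from $1$ to at most $2$. It follows that $s'$ is a general V-stability condition. It agrees with $s$ on each $Y_i$, so the same sequence refutes it.
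\end{proof}

\begin{lemma}\label{lem:blocks}
A V-stability condition on $\Gamma$ amounts to an independent choice of one on each block. It is general, a sign pattern, or classical exactly when it is so on each block.
\end{lemma}

\begin{proof}
For a block $B$, let $\pi_B:V\to V(B)$ be the map that contracts all edges outside $B$. Every minimal edge cut lies in a single block. The biconnected sets of $\Gamma$ are therefore the sets $\pi_B^{-1}(Y)$ with $Y$ biconnected in $B$, and each arises from one block. Any two members of a triple are joined by an edge, since their union is connected. Their cuts share this edge, so all three members arise from the same block. Finally, weights on $V(B)$ with total zero, extended by zero to $V$, push forward to zero on every other block. We can thus choose weights on the blocks independently.
\end{proof}

\begin{lemma}\label{lem:thick}
Thickening does not change the biconnected sets. Hence it changes neither the V-stability conditions nor which of them are classical.
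\end{lemma}

\begin{proof}
Let $R$ be a thread from $u$ to $v$ in a $2$-connected graph $\Gamma$, and let $Y$ be biconnected in $\Gamma+uv$. We must show that $Y$ is biconnected in $\Gamma$. This is clear if $Y$ contains exactly one of $u$ and $v$, so by symmetry assume it contains both. Then $Y^c$ is connected in $\Gamma$. If $Y$ contains $R$, the edge $uv$ is not needed to connect $Y$. Otherwise the connected set $Y^c$ meets the interior of $R$ and avoids its ends, so it is a subpath of that interior. Deleting one vertex of $Y^c$ leaves $\Gamma$ connected. The rest of $Y^c$ then forms pendant paths, whose deletion also preserves connectedness.
\end{proof}

\section{Non-Classical Stability Conditions}

We now show that seven of the nine graphs are obstructions wherever they occur as minors.

\begin{Prop}\label{prop:seven}
If one of $H_1,\dots,H_7$ is a minor of $\Gamma$, then $\Gamma$ has a non-classical general V-stability condition. If one of $H_1,\dots,H_5$ is a minor, then $\Gamma$ has a non-classical sign pattern.
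\end{Prop}

\subsection{Proof Preliminaries}

Let $\Gamma'$ be obtained from $\Gamma$ by contracting edges, and let $U$ be its vertex set. Given $\varphi:U\to\R$ with $\varphi(U)=0$, call a set \textbf{tight} if it is biconnected in $\Gamma'$ and has integer weight.

\begin{lemma}\label{lem:tight}
Suppose no three tight sets partition $U$, and suppose there is a balanced sequence of tight sets in which no two terms are complementary. Then $\Gamma$ has a non-classical general V-stability condition. If $\sum_u|\varphi(u)|<1$, we can take it to be a sign pattern.
\end{lemma}

\begin{proof}
Let $\pi:V\to U$ be the contraction, and consider the affine space of weights $\psi$ on $V$ with $\psi(\pi^{-1}(u))=\varphi(u)$ for all $u$. If $Y$ is not a union of fibers of $\pi$, then $\psi(Y)$ is not constant on this space. We can therefore choose $\psi$ so that no such $Y$ has integer weight. The biconnected sets of $\Gamma$ with integer weight are then exactly the preimages of tight sets, which we also call tight. Let $Y_1,\dots,Y_m$ be the preimage of the given sequence.

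Choose $\epsilon(Y)\in\{0,1\}$ for each tight set so that $\epsilon(Y)+\epsilon(Y^c)=1$ and $\epsilon(Y_i)=0$ for all $i$. Define
$$s(Y)=\begin{cases}\psi(Y)+\epsilon(Y)&\text{if $Y$ is tight,}\\ \lceil\psi(Y)\rceil&\text{otherwise.}\end{cases}$$
Then $s(Y)+s(Y^c)=1$. If two members of a triple were tight, the third would be as well, so at most one is tight. The difference $s-\psi$ lies in $[0,1]$ on tight sets and in $(0,1)$ on the others. The sum of $s$ over a triple thus lies strictly between $0$ and $3$, and $s$ is a general V-stability condition. Since $\sum_i s(Y_i)=\sum_i\psi(Y_i)=0$, it is not classical.

If $\sum_u|\varphi(u)|<1$, we can choose $\psi$ with $\sum_v|\psi(v)|<1$. Then $s$ takes values in $\{0,1\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:seven}}

Suppose $H$ is a minor of $\Gamma$. Since $\Gamma$ is connected, some contraction $\Gamma'$ of $\Gamma$ contains $H$ as a spanning subgraph. Sets that are biconnected in $H$ remain so in $\Gamma'$. In each case below, we give weights on $U=V(H)$ for which every nonempty set of integer weight has more than $|U|/3$ elements. This ensures the first hypothesis of Lemma \ref{lem:tight}, whatever the extra edges of $\Gamma'$ are. We then give the balanced sequence. Fix real numbers $\alpha,\beta\in(0,\frac1{20})$ such that $1,\alpha,\beta$ are linearly independent over $\mathbb Q$.

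\medskip\noindent\emph{The graphs $H_1$, $H_2$, and $H_3$.} Label the vertices $a,a',b,b',c,c'$ as follows. In $H_1$, the part of size two is $\{a,a'\}$. In $H_2$, the parts are $\{a,b,b'\}$ and $\{a',c,c'\}$, and the missing edge is $aa'$. In $H_3$, the triangles are $abc$ and $a'b'c'$, and the other edges are $ab'$, $bc'$, and $ca'$. A \emph{transversal} is a set with one vertex from each of $\{a,a'\}$, $\{b,b'\}$, and $\{c,c'\}$. In all three graphs, each of the eight transversals spans at least two edges, so each is biconnected.

Give weight $\alpha$ to $a$ and $a'$, weight $\beta$ to $b$ and $b'$, and weight $-\alpha-\beta$ to $c$ and $c'$. The nonempty proper subsets of integer weight are exactly the transversals. The four transversals with an even number of primes cover each vertex twice, and no two are complementary.

\medskip\noindent\emph{The graph $H_4$.} Let $r_1r_2r_3$ be the triangle, and let $t_i$ be adjacent to $r_i$ and to the remaining vertex $h$. Give weight $\alpha$ to each $r_i$, weight $-2\alpha$ to each $t_i$, and weight $3\alpha$ to $h$. A nonempty set of integer weight that avoids $h$ consists of two of the $r_i$ and one of the $t_i$. Taking complements, every nonempty set of integer weight has at least three elements.

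For $i\neq j$, the set $R_{ij}=\{t_i,r_i,r_j\}$ is biconnected and has weight zero. The lists $R_{12},R_{23},R_{31}$ and $R_{21},R_{32},R_{13}$ have the same sum of indicator vectors. The first list together with the complements of the second is the required sequence.

\medskip\noindent\emph{The graph $H_5$.} Give weight $-3\alpha$ to the two vertices $x,y$ of degree three and weight $\alpha$ to the other six. Every nonempty proper subset of integer weight has four elements. Let $T_{ijk}$ consist of $x$ and the first $i$, $j$, and $k$ interior vertices of the three paths from $x$ to $y$. This set is biconnected, and it has weight zero when $i+j+k=3$. The lists $T_{012},T_{120},T_{201}$ and $T_{021},T_{210},T_{102}$ have the same sum of indicator vectors. We again take the first list and the complements of the second.

\medskip\noindent\emph{The graphs $H_6$ and $H_7$.} Let $h$ be the hub, and label the rim vertices $v_i$ in order, with $i\in\Z/6$. Give $v_i$ weight $\alpha$ for even $i$ and $\frac12-\alpha$ for odd $i$, and give $h$ weight $-\frac32$. A set of integer weight contains equally many even and odd rim vertices, say $j$ of each, and it contains $h$ exactly when $j$ is odd. If it is nonempty, it has at least three elements.

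In both graphs every rim edge meets a spoke. Hence each set $Q_i=\{h,v_i,v_{i+1}\}$ is biconnected, and it has weight $-1$. The sequence $Q_0,Q_2,Q_4,Q_1^c,Q_3^c,Q_5^c$ covers each vertex three times and has no complementary terms.

\medskip
Lemma \ref{lem:tight} now applies in every case. For $H_1,\dots,H_5$ we have $\sum_u|\varphi(u)|<1$, so we obtain sign patterns. \qed

\section{Partial Wheels}\label{sec:wheels}

We next study a partial wheel with hub $h$, rim length $n$, and $k$ spokes. The same description of its biconnected sets yields our main positive result and the last two obstructions.

\subsection{Unrolling the Rim}

Number the rim edges consecutively by the integers modulo $n$, and let $v_i$ be the vertex between edges $i-1$ and $i$. Take $v_0$ to be the end of a spoke. Define $\sigma:\Z\to\Z$ by $\sigma(0)=0$, with $\sigma(i)-\sigma(i-1)$ equal to $1$ if $v_i$ is the end of a spoke and $0$ otherwise. Then $\sigma(i+n)=\sigma(i)+k$, and edges $i$ and $j$ lie in the same segment exactly when $\sigma(i)\equiv\sigma(j)\pmod k$.

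Call distinct integers $i,j$ \textbf{near} if $|\sigma(i)-\sigma(j)|\leq k-1$. This forces $|i-j|<n$. For near integers $i<j$, put
$$Y(i,j)=\{v_{i+1},\dots,v_j\},\qquad Y(j,i)=Y(i,j)^c.$$
A proper arc of the rim is biconnected exactly when it omits the end of some spoke. The biconnected sets are therefore the whole rim, the set $\{h\}$, and the sets $Y(i,j)$ with $i,j$ near.

Fix a general V-stability condition $s$. Write $\lambda$ for its value on the whole rim, and put $d(i,j)=s(Y(i,j))$ for near $i,j$. Also put $d(i,i+n)=\lambda$ and $d(i+n,i)=s(\{h\})=1-\lambda$. For $r\in\Z$, let $D_r$ be the graph on $\Z$ whose edges are the near pairs and the pairs $\{i,i+n\}$ with $i\equiv r\pmod n$. The \emph{cost} of a walk is the sum of $d$ over its steps.

\begin{lemma}\label{lem:walk}
Every closed walk of positive length in $D_r$ has cost at least $1$.
\end{lemma}

\begin{proof}
On each edge we have $d(i,j)+d(j,i)=1$. In a triangle $i<j<\ell$ of $D_r$, either all three pairs are near, or $\ell=i+n$ and the other two pairs are near. In both cases $d(i,j)$, $d(j,\ell)$, and $d(\ell,i)$ are the values of $s$ on a triple. The triangle thus has cost $1$ or $2$ in this direction, and hence also in the reverse direction. It follows that
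\begin{equation}\label{eq:triangle}
d(j,\ell)\leq d(j,i)+d(i,\ell)
\end{equation}
for any ordering of the vertices of a triangle.

We induct on the length of the walk. Choose a vertex $i$ of the walk with $\sigma(i)$ largest, taking $i\not\equiv r\pmod n$ if possible. Let $j$ and $\ell$ come just before and just after a visit to $i$. If $j=\ell$, these two steps cost $1$, and removing them leaves a closed walk that is trivial or has cost at least $1$.

If $j\neq\ell$, we claim that $j$ and $\ell$ are near. When $i\not\equiv r$, both are near $i$, so $\sigma(j)$ and $\sigma(\ell)$ lie in $[\sigma(i)-k+1,\sigma(i)]$. When $i\equiv r$, no other vertex of the walk attains the value $\sigma(i)$, so they lie in $[\sigma(i)-k,\sigma(i)-1]$. This proves the claim. By \eqref{eq:triangle}, stepping directly from $j$ to $\ell$ gives a shorter closed walk of positive length and no greater cost.
\end{proof}

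A \textbf{circuit} is a sequence $C=(i_0,\dots,i_m)$, with $m\geq1$, in which consecutive terms are near and $i_m=i_0+wn$ for an integer $w=w(C)$, the \emph{winding number}. Write $d(C)$ for its cost, and put $\rho(C)=d(C)/w(C)$ when $w(C)\neq0$. Translation by $n$ does not change these quantities. The circuit is \emph{simple} if $i_0,\dots,i_{m-1}$ have distinct residues modulo $n$. Two circuits \emph{meet} if they share a residue.

\begin{lemma}\label{lem:rho}
If circuits $C$ and $C'$ meet and $w(C')<0<w(C)$, then $\rho(C')<\rho(C)$. Moreover, $s$ is classical provided that $\rho(C')<\rho(C)$ for all simple circuits with $w(C')\leq-2$ and $w(C)\geq2$.
\end{lemma}

\begin{proof}
If the circuits meet, we can rotate and translate them to start at the same integer. Following $|w(C')|$ successive translates of $C$ and then $w(C)$ successive translates of $C'$ gives a closed walk. By Lemma \ref{lem:walk}, we have $|w(C')|\,d(C)+w(C)\,d(C')>0$, which is the first claim.

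Any circuit starting at $i_0$ can also be closed up in $D_{i_0}$ using $|w|$ steps of length $n$. Lemma \ref{lem:walk} then gives $d(C)\geq1$ when $w(C)=0$, as well as
\begin{equation}\label{eq:bounds}
\rho(C)\geq\lambda-1+\frac1{w(C)}\quad\text{if } w(C)>0,\qquad
\rho(C')\leq\lambda-\frac1{|w(C')|}\quad\text{if } w(C')<0.
\end{equation}
In particular, $\rho(C')<\rho(C)$ holds whenever $w(C)=1$ or $w(C')=-1$. There are finitely many simple circuits up to translation by $n$. Under the hypothesis of the second claim, we can therefore choose $L\in(\lambda-1,\lambda)$ that is below $\rho$ on all simple circuits of positive winding number and above $\rho$ on all those of negative winding number. Then $d(C)-w(C)L>0$ for every simple circuit.

Form a directed multigraph on $\Z/n$ with one arc for each ordered near pair $(i,j)$ up to translation by $n$. Give this arc length $d(i,j)-(j-i)L/n$. Every simple directed cycle has positive length, and this remains true if we shorten all arcs slightly. Shortest path distances for the shortened lengths give an $n$-periodic function $y$ with
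$$y_j-y_i<d(i,j)-(j-i)L/n$$
for all near pairs. Put $x_i=y_i+iL/n$, and define $\psi(v_i)=x_i-x_{i-1}$ and $\psi(h)=-L$. Then $\psi(V)=0$ and $\psi(Y(i,j))=x_j-x_i<d(i,j)$. The rim has weight $L<\lambda$, and the hub has weight $-L<1-\lambda$. Thus $\psi(Y)<s(Y)$ for every biconnected $Y$, so $s=\lceil\psi\rceil$.
\end{proof}

\subsection{The Result}

\begin{Prop}\label{prop:wheel}
On $W_5$, and on each short partial wheel, every general V-stability condition is classical. On any partial wheel, every sign pattern is classical.
\end{Prop}

\begin{proof}
For the first claim, Lemma \ref{lem:rho} shows that it suffices for any two simple circuits with $|w|\geq2$ to meet. Each step has length less than $n$, so such a circuit has at least three steps and hence at least three residues. This settles $W_5$, where $n=5$.

Such a circuit also has at least two residues outside any given segment. To see this, note that a step between residues in the same segment changes $\sigma$ by a multiple of $k$, and hence by zero. If at most one residue lay outside the segment, at most two steps would change $\sigma$. This would give $|w|k\leq2(k-1)$, a contradiction. A short partial wheel has at most three residues outside its longest segment, so any two such circuits meet.

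For a sign pattern, all costs are nonnegative, so $\rho(C')\leq0\leq\rho(C)$ when $w(C')<0<w(C)$. By \eqref{eq:bounds}, the first inequality is strict if $\lambda=0$, and the second is strict if $\lambda=1$. Lemma \ref{lem:rho} applies again.
\end{proof}

\subsection{Two More Obstructions}

The graphs $H_8$ and $H_9$ have just enough room for two disjoint circuits of winding number two.

\begin{Prop}\label{prop:two}
If $H_8$ or $H_9$ can be obtained from $\Gamma$ by contracting edges alone, then $\Gamma$ has a non-classical general V-stability condition.
\end{Prop}

\begin{proof}
We apply Lemma \ref{lem:tight} with $\Gamma'$ equal to $H_8$ or $H_9$. In $H_8$ we have $n=7$ and $k=3$, with segments $\{0,1,2\}$, $\{3,4,5\}$, and $\{6\}$. In $H_9$ we have $n=8$ and $k=2$, with segments $\{0,1,2,3\}$ and $\{4,5,6,7\}$. Define two sets of integers as follows.
\begin{center}
\begin{tabular}{lllll}
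 & $A$ & $\sigma$ along $A$ & $B$ & $\sigma$ along $B$\\ \hline
$H_8$ & $\{0,6,10\}+14\Z$ & $0,2,4,6,\dots$ & $\{1,4,9,12\}+14\Z$ & $0,1,3,4,6,\dots$\\
$H_9$ & $\{0,4,9,13\}+16\Z$ & $0,1,2,3,4,\dots$ & $\{2,6,11,15\}+16\Z$ & $0,1,2,3,4,\dots$
\end{tabular}
\end{center}
In both cases the four classes $A$, $A+n$, $B$, and $B+n$ partition $\Z$. Two members of a class are near exactly when they are consecutive in that class.

Let $\alpha$ be irrational, and let $x_i\in\R/\Z$ equal $0$, $\frac12$, $\alpha$, and $\alpha+\frac12$ on the four classes, respectively. Since $x_{i+n}=x_i+\frac12$, we can choose real weights $\varphi$ with total zero such that $\varphi(v_i)\equiv x_i-x_{i-1}$ and $\varphi(h)\equiv\frac12$ modulo $\Z$. Neither the rim nor $\{h\}$ is tight, and $Y(i,j)$ is tight exactly when $i$ and $j$ lie in the same class.

In a triple that does not contain $\{h\}$, the two members that avoid $h$ are arcs whose union is a proper biconnected arc. They therefore have the form $Y(i,j)$ and $Y(j,\ell)$ with $i<j<\ell$ pairwise near. No class contains three pairwise near integers, so no triple consists of tight sets.

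Finally, take the sets $Y(i,j)$ for consecutive $i<j$ in one period of $A$, together with the four sets $Y(j,i)$ for consecutive $i<j$ in one period of $B$. The first group covers each rim vertex twice and misses the hub. The second covers each rim vertex twice and the hub four times. The sequence is thus balanced. No two terms are complementary, because $A$ and $B$ share no residue modulo $n$.
\end{proof}

\section{Proofs of Theorems \ref{theo:main} and \ref{theo:sign}}\label{sec:proofs}

\subsection{Proof Preliminaries}

We use two published structure theorems. A graph is \emph{$xy$-outerplanar} if it consists of a Hamilton path from $x$ to $y$ together with noncrossing chords of that path. We need only one direction of each theorem.

\begin{lemma}[\citealp{EMOT}]\label{lem:EMOT}
A $2$-connected graph with no $K_{2,4}$ minor is of one of the following kinds.
\begin{enumerate}
\item It is outerplanar.
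\item It is the union of three $xy$-outerplanar graphs and possibly the edge $xy$. The three graphs have at least three vertices each, and any two share only the vertices $x$ and $y$.
\item It is obtained from a $3$-connected graph by replacing each edge $xy$ in some set, possibly empty, by an $xy$-outerplanar graph whose other vertices are new.
\end{enumerate}
\end{lemma}

\begin{lemma}[\citealp{Dirac}; see also \citealp{DL}]\label{lem:dirac}
A simple $3$-connected graph with no prism minor is a wheel, $K_5$, $K_5^-$, or $K_{3,p}$ with $p\geq3$ and with zero or more edges added inside the part of size three.
\end{lemma}

\begin{lemma}\label{lem:structure}
A $2$-connected graph $\Gamma$ with none of $H_1,\dots,H_5$ as a minor is outerplanar, is $K_5$ or $K_5^-$, or is a thickening of a partial wheel.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:EMOT}. In case (b), $\Gamma$ is a thickening of three paths from $x$ to $y$, each of length at least two. Since $H_5$ is not a minor, some path has length exactly two. The three paths form a partial wheel whose hub is the middle vertex of that path.

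In case (c), $\Gamma$ is a thickening of a subdivision $\Sigma$ of a $3$-connected graph $G$. Since $H_2$ and $H_3$ are not minors, Lemma \ref{lem:dirac} shows that $G$ is a wheel, $K_5$, or $K_5^-$.

Suppose $G=K_4$. The subdivided edges pairwise meet, because $H_2$ is not a minor. They do not include all three edges at a vertex, because $H_4$ is not a minor. They therefore lie in one triangle, and $\Sigma$ is a partial wheel.

Suppose $G=W_k$ with $k\geq4$ and rim vertices $r_1,\dots,r_k$. If the spoke to $r_1$ were subdivided, keeping only the spokes to $r_k$, $r_1$, and $r_2$ would leave a subdivision of $K_4$ with two disjoint edges subdivided. These are that spoke and the rim path from $r_2$ to $r_k$ through $r_3$. This would give an $H_2$ minor. So no spoke is subdivided, and $\Sigma$ is a partial wheel.

Finally, every edge of $K_5$ or $K_5^-$ is a spoke of a spanning $W_4$. By the previous paragraph no edge is subdivided, and $\Gamma=G$.
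\end{proof}

\begin{lemma}\label{lem:types}
Suppose a partial wheel is neither short nor $W_5$. Then it has $H_6$ or $H_7$ as a minor, or it yields $H_8$ or $H_9$ by contracting edges alone.
\end{lemma}

\begin{proof}
Contracting rim edges shortens segments, and deleting a spoke merges two adjacent segments. At least four rim edges lie outside the longest segment.

If $k=2$, both segments have length at least four, and we contract to $H_9$. If $k=3$, either all lengths are at least two, which gives $H_6$, or one is $1$ and the others are at least three, and we contract to $H_8$. If $k=4$, two segments have length at least two. We get $H_7$ if they are opposite, and we get $H_6$ by merging the other two if they are adjacent. If $k=5$, some segment has length at least two, and merging the other four in pairs gives $H_6$. If $k\geq6$, we merge the segments into three groups of at least two and again get $H_6$.
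\end{proof}

\begin{lemma}\label{lem:noH89}
A thickening of a short partial wheel has neither $H_8$ nor $H_9$ as a minor.
\end{lemma}

\begin{proof}
Both graphs have maximum degree three, so a minor would give a subgraph $T$ that is a subdivision of one of them. We first undo the thickening one edge at a time. Suppose $T$ uses the last added edge $uv$, which joins the ends of a thread $R$. If $T$ met the interior of $R$, it would contain the cycle $R+uv$, on which only the adjacent vertices $u$ and $v$ can have degree three. This is impossible. In a subdivision of $H_8$, every cycle has at least three vertices of degree three. In a subdivision of $H_9$, every cycle has two, and they are not adjacent. We can therefore replace $uv$ by $R$ and still have a subdivision of the same graph.

We may thus assume that $T$ lies in a short partial wheel. At most five vertices of this wheel lie outside the interior of its longest segment. If $T$ meets that interior, it contains the whole segment within one of its own threads. But $T$ has at least six vertices outside the interior of any one of its threads, a contradiction.
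\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Proposition \ref{prop:general} shows that (a) and (b) are equivalent. The graphs $H_i$ are $2$-connected, so each is a minor of $\Gamma$ exactly when it is a minor of a block. Every block carries a classical sign pattern, obtained from small generic weights. By Lemma \ref{lem:blocks}, we may therefore assume that $\Gamma$ is a single block. A single vertex is trivial. On an edge or a triangle, (c) and (d) hold, and any general $s$ is represented by
$$\psi(v)=s(\{v\})-\frac1{|V|}\sum_{u\in V}s(\{u\}).$$
So assume that $\Gamma$ is $2$-connected with at least four vertices.

We first show that each of (b) and (c) implies (d). Under either assumption, none of $H_1,\dots,H_7$ is a minor, using Proposition \ref{prop:seven} in the case of (b). By Lemma \ref{lem:structure}, we need only consider a thickening of a partial wheel $\Sigma$. If $\Sigma$ is short, we are done. If $\Sigma=W_5$, it has no threads, so $\Gamma=W_5$. Otherwise Lemma \ref{lem:types} shows that $\Sigma$ contracts to $H_8$ or $H_9$. This contradicts (c) directly, and it contradicts (b) by Proposition \ref{prop:two} and Lemma \ref{lem:thick}.

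We next show that (d) implies (b). Proposition \ref{prop:wheel} and Lemma \ref{lem:thick} cover $W_5$ and thickenings of short partial wheels. An outerplanar block on $n+1$ vertices is a thickening of a cycle, and so is the short partial wheel $P(1,n-1)$. By Lemma \ref{lem:thick}, the two have the same biconnected sets, so outerplanar blocks are covered too. Appendix \ref{ap:K5} treats $K_5$ and $K_5^-$.

Finally, (d) implies (c). Since (d) implies (b), Proposition \ref{prop:seven} excludes $H_1,\dots,H_7$. The graphs $H_8$ and $H_9$ are not outerplanar and have more than six vertices, so Lemma \ref{lem:noH89} completes their exclusion. Appendix \ref{ap:minimal} shows that none of the nine graphs is a minor of another. \qed

\subsection{Proof of Theorem \ref{theo:sign}}

As before, we may assume that $\Gamma$ is a block. Proposition \ref{prop:seven} shows that (a) implies (b), and Lemma \ref{lem:structure} shows that (b) implies (c). Given (c), statement (a) follows from Proposition \ref{prop:wheel} and Lemma \ref{lem:thick} for thickenings of partial wheels, and from the equivalences in Theorem \ref{theo:main} for the other blocks. \qed

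\subsection{Discussion}

The criterion is easy to apply in familiar cases. A thickening that adds an edge leaves a vertex of degree two. The simple $3$-connected graphs in Theorem \ref{theo:main}(d) are therefore just $K_4$, $W_4$, $W_5$, $K_5^-$, and $K_5$. If the dual graph consists of two vertices joined by three paths of lengths $a\leq b\leq c$, then all V-stability conditions are classical exactly when $a=1$, or $a=2$ and $b\leq3$.

We can also locate the first stable curves with a non-classical smoothable compactified Jacobian. A stable curve of genus $g$ has at most $2g-2$ components, so none occurs for $g\leq3$. For $g=4$, the dual graph must be trivalent on six vertices and must contain $H_2$ or $H_3$. Exactly two curves qualify: the totally degenerate curves whose dual graphs are $K_{3,3}$ and the prism.

\section{Beyond Jacobians}

Let $\Gamma$ be a connected graph without bridges, with repeated edges now allowed, and orient its edges. The \emph{cographic zonotope} $Z(\Gamma)$ is the Minkowski sum of the segments $[0,e^*]$, where $e^*$ is the class of the edge $e$ in $H^1(\Gamma,\R)$. A zonotopal tiling is \emph{fine} if each tile is spanned by linearly independent generators. It is \emph{regular} if it is the projection of the lower boundary of a zonotope obtained by giving each generator a height.

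\begin{Cor}\label{cor:zono}
Every fine zonotopal tiling of $Z(\Gamma)$ is regular if and only if none of $H_1,\dots,H_5$ is a minor of $\Gamma$.
\end{Cor}

\begin{proof}
The minimal linear dependencies among the vectors $e^*$ are the signed cuts $\delta(Y)$ with $Y$ biconnected. These are the cocircuits of the dual oriented matroid, which is the graphic one. We use two standard results \citep[Sections 2.2 and 7.1]{BLSWZ}. By the Bohne--Dress theorem and duality, fine tilings correspond bijectively to generic single-element extensions of the dual oriented matroid. Such an extension is recorded by a nonzero sign on each cocircuit, with opposite signs on opposite cocircuits. Under this correspondence, the regular tiling with heights $\omega$ has the signs of $\langle\omega,\delta(Y)\rangle$. By the theorem of Las Vergnas, an assignment of signs comes from an extension exactly when it does so on every contraction of rank two.

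A rank two contraction of $\Gamma$ has three vertices. If its underlying simple graph is a path, it imposes no condition. If it is a triangle, it comes from a triple, and it requires that the three members not all have the same sign. Fine tilings thus correspond to sign patterns.

We have $\langle\omega,\delta(Y)\rangle=\psi(Y)$, where $\psi(v)$ is the net outflow of $\omega$ at $v$, and every $\psi$ with total zero arises in this way. Since we can scale $\psi$ down, regular tilings correspond to classical sign patterns. The result follows from Theorem \ref{theo:sign}.
\end{proof}

For three paths of lengths $a$, $b$, and $c$ between two vertices, $Z(\Gamma)$ is a hexagon with these side lengths. We recover the result of \citet{ER} that all of its rhombic tilings are regular exactly when $\min\{a,b,c\}\leq2$.

\section{Final Remarks}

The definition of V-stability tests additivity only on partitions into two or three pieces. Theorem \ref{theo:main} says exactly when these tests suffice. Its proof also shows that when they do not, some V-stability condition is refuted by a balanced sequence with at most eight terms. The obstructions are of two kinds. The first five already appear for weights near zero, and they govern zonotopal tilings as well. The last four require the whole periodic arrangement of walls, and in each of them our construction gives the rim a half-integer weight.

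Two tasks remain outside our scope. We have not described the non-classical conditions on the graphs that admit them, and \citet{Viv} asks for a structure on that set comparable to the classical hyperplane arrangement. Also, Definition \ref{def:V} depends only on the minimal cuts of $\Gamma$ and their three-term relations, so it makes sense for any regular matroid. It would be interesting to find the excluded minors in that setting.

\appendix

\section{The Graphs $K_5$ and $K_5^-$}\label{ap:K5}

We show that every general V-stability condition $s$ on $K_5$ or $K_5^-$ is classical. This is contained in the remark of \citet{Viv} that six components are needed for a non-classical example, and we include a proof for completeness.

The biconnected sets are the single vertices, the edges, and their complements. Translate $s$ so that $s(\{v\})=1$ for every vertex, and let $\chi$ be the resulting characteristic. For an edge $e=\{u,v\}$, the triple $\{u\},\{v\},e^c$ gives $3-s(e)\in\{1,2\}$. Call $e$ \emph{light} if $s(e)=1$ and \emph{heavy} if $s(e)=2$. It suffices to find $\psi\in(0,1)^5$ with total $\chi$ such that $\psi(e)<1$ on light edges and $\psi(e)>1$ on heavy edges.

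Two disjoint edges form a triple with the remaining vertex, so the number of heavy edges among the two is $\chi-2$ or $\chi-1$. Every edge is disjoint from some other edge. Hence $1\leq\chi\leq4$. If $\chi=1$, all edges are light, and we take $\psi=\frac15$. If $\chi=4$, all edges are heavy, and we take $\psi=\frac45$.

If $\chi=2$, the heavy edges pairwise meet, so they form a star or a triangle. After relabeling the vertices, the following weights work.
\begin{center}
\begin{tabular}{ll}
heavy edges & $20\,\psi$\\ \hline
none & $(8,8,8,8,8)$\\
$12$ & $(14,14,4,4,4)$\\
$12,\ 13$ & $(14,9,9,4,4)$\\
$12,\ 13,\ 14$ & $(14,8,8,8,2)$\\
$12,\ 13,\ 14,\ 15$ & $(16,6,6,6,6)$\\
$12,\ 13,\ 23$ & $(12,12,12,2,2)$
\end{tabular}
\end{center}
If $\chi=3$, the light edges pairwise meet. Take $\psi'$ from the table with the light edges in place of the heavy ones, and set $\psi=1-\psi'$. \qed

\section{Minimality of the Nine Graphs}\label{ap:minimal}

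The nine graphs are pairwise non-isomorphic. A proper minor of one of them has fewer edges, no more vertices, and no larger first Betti number. By Theorem \ref{theo:sign}, the partial wheels $H_6,\dots,H_9$ have none of $H_1,\dots,H_5$ as a minor. The only remaining possibilities are that $H_1$ or $H_2$ is a minor of $H_3$ or $H_4$, or that $H_6$ is a minor of $H_7$ or $H_8$.

In each case the smaller graph has no triangle, and it has exactly one edge fewer than the larger. For $H_3$ and $H_7$, the vertex counts agree, so we would have to delete one edge. Each of these graphs has two edge-disjoint triangles, so a triangle survives. For $H_4$ and $H_8$, we would have to contract one edge without creating parallel edges. Each of these graphs has a triangle, and it survives such a contraction. \qed

\end{document}
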